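# A short proof of the $p$-variation criterion for Lévy processes in homogeneous groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Chevyrev's theorem on the values of $p>0$ for which a Lévy process in a homogeneous group has finite $p$-variation. The upper bound comes from a telescoping sum and the Taylor expansion of one cut-off function. Outside a finite set of exponents, the proof also decides the borderline case left open by the original theorem. The same two lemmas give tightness of $p$-variation for random walks, and hence convergence of interpolated walks in $p$-variation topology.

## 1. Introduction

This paper concerns the regularity of Lévy processes and random walks in a homogeneous group $G$, as studied by Chevyrev [5]. When $G$ is free nilpotent, the question is whether these processes are rough paths. We prove the following.

- (Theorem 4.1) The main theorem [5, Theorem 5.1], which gives conditions on the Lévy triplet for finite and for infinite $p$-variation, holds as stated for all $p>0$. For all but finitely many $p$, we sharpen it to a necessary and sufficient condition.
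- (Theorem 3.1) The $p$-variations of a sequence of random walks are tight under the hypotheses of [5, Theorem 4.1].
- (Theorem 4.4) Interpolated walks converge in $p$-variation topology. This is [5, Theorem 5.5] with a different parametrisation of the interpolated paths.

No result of [5] is used. We do not revisit its Lévy–Khintchine formula for signatures.

The real-valued theory goes back to Blumenthal and Getoor [2] and Bretagnolle [4], and the step-two case with $2<p<3$ was studied by Friz and Shekhar [8]. The proof of finiteness in [5] has four stages. It constructs an approximating walk and proves a tightness criterion for strong Markov processes. It then estimates moments of the Campbell–Baker–Hausdorff expansion of the walk. Finally, it treats small $p$ by induction over quotient groups and Young's argument.

We replace these stages by two lemmas. Restart a walk at the identity whenever it leaves the ball of radius $r$. The number of restarts is a telescoping sum of increments of a cut-off function (Lemma 3.3). The dilations rescale the Taylor expansion of this function coordinate by coordinate (Lemma 3.4). Thus the group law is never expanded, and small $p$ needs no separate treatment.

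Several ingredients are classical. Bounding variation by counting oscillations at each scale appears in Lépingle [12], Pisier and Xu [16], Manstavičius [14] and [5]. Exit estimates from rescaled cut-off functions follow Pruitt [17] and Schilling [18]. In $\mathbb R^d$, such estimates were combined with the criterion of [14] in [3, Proposition 5.21] and [15], which are the closest precedents for our upper bound. For the converse we use, as [5] does, the Laplace transform argument of [2] and a small-time Gaussian limit. Lebesgue's differentiation theorem takes the place of the Vitali covering argument of [4, 5].

**Outline of the paper.** Section 2 fixes notation. Section 3 contains the two lemmas and their application to random walks. In Section 4 we prove the main theorem, using only these two lemmas from Section 3, and then the convergence theorem. Appendix A contains the deterministic lemma needed for the latter.

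## 2. Lévy processes and paths in homogeneous groups

### 2.1. Notation

Let $G$ be a homogeneous group [7], identified with its Lie algebra by the exponential map. We write $y=\sum_{i=1}^m y^iu_i$ and $|y|=\max_i|y^i|$. The dilations $\delta_\lambda u_i=\lambda^{d_i}u_i$, with $d_i\ge1$, are automorphisms of $G$. Fix a sub-additive homogeneous norm $\|\cdot\|$ [9]. It is symmetric and comparable to $\sum_i|y^i|^{1/d_i}$, and $d(x,y)=\|x^{-1}y\|$ is a metric. We call $p>0$ *regular* if
$$p\notin\{d_1,\dots,d_m,2d_1,\dots,2d_m\}.$$

Fix a bounded open neighbourhood $U$ of the identity $1_G$, and functions $\xi_i\in C_c^\infty(G)$ with $\xi_i(y)=y^i$ on $U$. Note that $|\xi_i(y)|\le C\|y\|^{d_i}$ on $G$. Constants $C$ may change from line to line.

We regard the $u_i$ as left-invariant vector fields. Let $\mathcal C$ be the space of smooth functions which are constant outside a compact set. For $g\in\mathcal C$, the functions $u_ig$ and $u_iu_jg$ are bounded. Taylor's formula for $t\mapsto g(x\exp(ty))$ therefore gives, uniformly in $x,y\in G$,
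$$|g(xy)-g(x)|\le C(1\wedge|y|),\qquad \Big|g(xy)-g(x)-\sum_iy^iu_ig(x)\Big|\le C|y|^2. \tag{2.1}$$

### 2.2. Preliminaries on Lévy processes

A Lévy process $\mathbf X$ is a càdlàg process started at $1_G$ whose increments $\mathbf X_{s,t}=\mathbf X_s^{-1}\mathbf X_t$ are independent and stationary. By Hunt's theorem [10, 13], it has a triplet $(A,B,\Pi)$. Here $A$ is a covariance matrix, $B\in\mathbb R^m$, and $\Pi$ is a measure on $G\setminus\{1_G\}$ which integrates $1\wedge|y|^2$. For $g\in\mathcal C$, the function
$$Lg(x)=\sum_iB^iu_ig(x)+\frac12\sum_{i,j}A^{i,j}u_iu_jg(x)+\int\Big[g(xy)-g(x)-\sum_i\xi_i(y)u_ig(x)\Big]\Pi(dy)$$
is bounded and continuous, and
$$\mathbb E[g(x\mathbf X_t)]-g(x)=\int_0^t\mathbb E[Lg(x\mathbf X_s)]\,ds. \tag{2.2}$$

As in [5], put
$$\Gamma_i=\Big\{\gamma\in[0,2):\int|\xi_i|^\gamma\,d\Pi=\infty\Big\},\qquad J=\{j:A^{j,j}>0\},$$
$$K=\Big\{k:1\notin\Gamma_k\text{ and }B^k\ne\int\xi_k\,d\Pi\Big\}.$$
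Since $\xi_i$ is bounded, $\Gamma_i$ is an initial segment of $[0,2)$. We set $\sup\emptyset=0$.

### 2.3. Paths of finite $p$-variation

For a path $\mathbf x$ indexed by $[0,1]$, or by a finite set of times, define
$$\|\mathbf x\|_{p\text{-var}}^p=\sup\sum_l\|\mathbf x_{t_{l-1},t_l}\|^p,\qquad V_p(\mathbf x)=\sup\sum_l\big(2\wedge\|\mathbf x_{t_{l-1},t_l}\|\big)^p,$$
with suprema over partitions. The quantity $\|\mathbf x\|_{p\text{-var}}$ is non-increasing in $p$. Since $\|\mathbf x_{s,t}\|\le2\sup_u\|\mathbf x_u\|$,
$$\|\mathbf x\|_{p\text{-var}}^p\le\Big(1\vee\sup_t\|\mathbf x_t\|\Big)^pV_p(\mathbf x). \tag{2.3}$$
We write $D$ for the Skorokhod space of càdlàg paths $[0,1]\to G$ started at $1_G$.

## 3. $p$-variation tightness of random walks

For each $n$, let $X_{n1},\dots,X_{nn}$ be iid in $G$, and put $\mathbf X^n_t=X_{n1}\cdots X_{n\lfloor nt\rfloor}$.

**Theorem 3.1.** *Let $q_1,\dots,q_m\in(0,2]$ and $\kappa=\max_iq_id_i$. Suppose that*

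- (A) *$(\mathbf X^n_h)_{n\ge1}$ is tight for each $h\in[0,1]$;*
- (B) *$\sup_nn|\mathbb E[\xi_i(X_{n1})]|<\infty$ for each $i$;*
- (C) *$\sup_nn\,\mathbb E\big[1\wedge\sum_i|X_{n1}^i|^{q_i}\big]<\infty$.*

*Then $(\mathbf X^n)_{n\ge1}$ is tight in $D$, and $(\|\mathbf X^n\|_{p\text{-var}})_{n\ge1}$ is tight for every $p>\kappa$.*

*Remark 3.2.* In [5], condition (C) is phrased through a scaling function equal to $\sum_i|\xi_i|^{q_i}$ near $1_G$. Every such function is comparable to $1\wedge\sum_i|y^i|^{q_i}$, so the two conditions are equivalent.

For the rest of the paper, fix a smooth $f:G\to[0,1]$ which vanishes near $1_G$ and equals $1$ on $\{\|x\|\ge1\}$. Put $f_r=f\circ\delta_{1/r}$. Since dilations are automorphisms,
$$u_if_r=r^{-d_i}(u_if)\circ\delta_{1/r},\qquad |u_if_r|\le Cr^{-d_i},\qquad|u_iu_jf_r|\le Cr^{-d_i-d_j}. \tag{3.1}$$

### 3.1. Counting oscillations

**Lemma 3.3.** *Let $Y_1,\dots,Y_n$ be iid in $G$, let $S_k=Y_1\cdots Y_k$, and put*
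$$\mu(r)=\sup_{x\in G}\mathbb E[f_r(xY_1)-f_r(x)].$$
*Then for every $p>0$,*
$$\mathbb E[V_p(S_0,\dots,S_n)]\le p2^p\,n\int_0^1r^{p-1}\mu(r)\,dr.$$

*Proof.* Fix $r$ and set $Z_0=1_G$. If $\|Z_{k-1}Y_k\|<r$, set $Z_k=Z_{k-1}Y_k$. Otherwise set $Z_k=1_G$ and call $k$ a *restart*. The indicator that $k$ is a restart equals $f_r(Z_{k-1}Y_k)-f_r(Z_k)$. Hence the number of restarts is
$$N_r=\sum_{k=1}^n\big[f_r(Z_{k-1}Y_k)-f_r(Z_{k-1})\big]-f_r(Z_n).$$
As $Y_k$ is independent of $Z_{k-1}$, we obtain $\mathbb E[N_r]\le n\mu(r)$.

If $(a,b]$ contains no restart, then $S_{a,b}=Z_a^{-1}Z_b$ has norm less than $2r$. So in any partition, at most $N_r$ increments have norm at least $2r$. Summing the identity
$$(2\wedge\|z\|)^p=p2^p\int_0^1r^{p-1}\mathbf 1\{\|z\|\ge2r\}\,dr$$
over the increments gives $V_p(S)\le p2^p\int_0^1r^{p-1}N_r\,dr$. Now take expectations. ∎

### 3.2. A rescaled Taylor estimate

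Given $p$, put $I=\{i:d_i<p\}$ and
$$\mathcal R_r(x,y)=f_r(xy)-f_r(x)-\sum_{i\in I}\xi_i(y)u_if_r(x),\qquad\theta_p(y)=1\wedge\sum_i|y^i|^{2\wedge(p/d_i)}.$$

**Lemma 3.4.** *If $p$ is regular, then for all $y\in G$,*
$$\int_0^1r^{p-1}\sup_x|\mathcal R_r(x,y)|\,dr\le C\theta_p(y).$$

*Proof.* By (3.1), $|\mathcal R_r|\le1+C\sum_{i\in I}r^{-d_i}$, which is integrable against $r^{p-1}dr$. This settles the case $y\notin U$, where $\theta_p$ is bounded away from zero.

Let $\psi_i(v)=v\wedge v^2$ for $i\in I$, and $\psi_i(v)=v\wedge1$ for $i\notin I$. For all $x,y\in G$,
$$\Big|f(xy)-f(x)-\sum_{i\in I}y^iu_if(x)\Big|\le C\sum_i\psi_i(|y^i|). \tag{3.2}$$
Indeed, if $|y|\le1$, the left side is at most $C|y|^2+C\sum_{i\notin I}|y^i|$ by (2.1). If $|y|>1$, it is at most $1+C\sum_{i\in I}|y^i|$, while $\sum_i\psi_i(|y^i|)\ge1$ and $v\le1+\psi_i(v)$ for $i\in I$.

For $y\in U$, apply (3.2) to $\delta_{1/r}x$ and $\delta_{1/r}y$ to get
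$$|\mathcal R_r(x,y)|\le C\sum_i\psi_i(r^{-d_i}|y^i|).$$
With $s=p/d_i$ and $z=|y^i|>0$, the substitution $v=r^{-d_i}z$ gives
$$\int_0^1r^{p-1}\psi_i(r^{-d_i}z)\,dr=\frac{z^s}{d_i}\int_z^\infty\psi_i(v)v^{-s-1}\,dv\le Cz^{2\wedge s}.$$
For the last step, recall that $s\notin\{1,2\}$. If $s<1$ or $1<s<2$, the integral converges over all of $(0,\infty)$. If $s>2$, use $\psi_i(v)\le v^2$. Summing over $i$ finishes the proof, since $U$ is bounded. ∎

### 3.3. Proof of Theorem 3.1

Decreasing $p$, we may assume that $p>\kappa$ is regular. Then $\theta_p(y)\le1\wedge\sum_i|y^i|^{q_i}$. For $Y_1=X_{n1}$,
$$\mu(r)\le\mathbb E\Big[\sup_x|\mathcal R_r(x,X_{n1})|\Big]+C\sum_{i\in I}r^{-d_i}\big|\mathbb E[\xi_i(X_{n1})]\big|.$$
Write $S_k=\mathbf X^n_{k/n}$. Lemmas 3.3 and 3.4, with (B) and (C), give a constant $C_0$ such that for all $k\le n$ and $\varepsilon\in(0,1]$,
$$\mathbb E[V_p(S_0,\dots,S_k)]\le C_0k/n,\qquad\mathbb P[\|S_k\|\ge\varepsilon]\le C_0\varepsilon^{-p}k/n. \tag{3.3}$$

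We next bound $\sup_t\|\mathbf X^n_t\|$ by Ottaviani's argument. Fix $h\in(0,1]$ with $C_0h\le1/2$, and let $n\ge1/h$ and $k=\lfloor nh\rfloor$. Condition on the first $j\le k$ with $\|S_j\|>R$. By (3.3), $\|S_{j,k}\|<1$ with conditional probability at least $1/2$. Hence
$$\mathbb P\Big[\max_{j\le k}\|S_j\|>R\Big]\le2\,\mathbb P\big[\|\mathbf X^n_h\|>R-1\big].$$
The walk splits into at most $\lceil2/h\rceil$ blocks of at most $k$ steps. So (A) and sub-additivity show that $\sup_t\|\mathbf X^n_t\|$ is tight. By (2.3) and (3.3), so is $\|\mathbf X^n\|_{p\text{-var}}$.

Closed balls of $G$ are compact. By Aldous' criterion ([1], [11, Theorems 16.10–16.11]), tightness in $D$ therefore follows if
$$d\big(\mathbf X^n_{T_n},\mathbf X^n_{(T_n+h_n)\wedge1}\big)\to0\quad\text{in probability}$$
for all stopping times $T_n\le1$ and constants $h_n\downarrow0$. Given the past at $T_n$, this increment is a product of at most $nh_n+1$ fresh steps, so (3.3) applies. ∎

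## 4. Lévy processes in homogeneous groups

### 4.1. Finite $p$-variation of Lévy processes

**Theorem 4.1.** *Let $\mathbf X$ be a Lévy process in $G$ with triplet $(A,B,\Pi)$, and let $p>0$.*

*(1) Almost surely $\|\mathbf X\|_{p\text{-var}}<\infty$ if the following three conditions hold:*

- (i) *$p>2d_j$ for every $j\in J$;*
- (ii) *$p>d_k$ for every $k\in K$;*
- (iii) *$p/d_i>\sup\Gamma_i$ for every $i$.*

*For regular $p$, condition* (iii) *may be weakened to*

- (iii′) *$p/d_i\notin\Gamma_i$ for every $i$.*

*(2) Almost surely $\|\mathbf X\|_{p\text{-var}}=\infty$ in each of the following cases:*

- (iv) *$p\le2d_j$ for some $j\in J$;*
- (v) *$p<d_k$ for some $k\in K$;*
- (vi) *$p/d_i\in\Gamma_i$ for some $i$.*

*Remark 4.2.* Without (iii′), this is [5, Theorem 5.1]. For regular $p$, conditions (i), (ii) and (iii′) are the negations of (iv), (v) and (vi), so the criterion is exact. This confirms the characterisation suggested in [5, Remark 5.2] for regular $p$. For $G=\mathbb R$ and $1<p<2$, it recovers Bretagnolle's theorem [4].

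*Proof of Theorem 4.1(1).* Conditions (i)–(iii) survive a small decrease of $p$. We may thus assume that $p$ is regular and satisfies (i), (ii) and (iii′). Then $\int\theta_p\,d\Pi<\infty$.

If $i\notin I$, then $p/d_i<1$, so $1\notin\Gamma_i$ by (iii′). Also $i\notin K$ by (ii). Hence $B^i=\int\xi_i\,d\Pi$, and the terms in $u_if_r$ cancel in $Lf_r$. Moreover $A^{i,j}=0$ unless $i,j\in J$. Thus
$$Lf_r(x)=\sum_{i\in I}B^iu_if_r(x)+\frac12\sum_{i,j\in J}A^{i,j}u_iu_jf_r(x)+\int\mathcal R_r(x,y)\,\Pi(dy).$$
By (3.1), the first two sums are bounded by powers $r^{-a}$ with $a<p$; for the second we use (i). Lemma 3.4 handles the integral. Therefore
$$M:=\int_0^1r^{p-1}\sup_x|Lf_r(x)|\,dr<\infty.$$

Apply Lemma 3.3 to the walk $S_k=\mathbf X_{k2^{-n}}$, $0\le k\le2^n$. By (2.2), $\mu(r)\le2^{-n}\sup_x|Lf_r(x)|$, so $\mathbb E[V_p(S)]\le p2^pM$. As $n\to\infty$, right-continuity shows that $V_p(S)$ increases to $V_p(\mathbf X)$. Hence $\mathbb E[V_p(\mathbf X)]<\infty$. Càdlàg paths are bounded, so (2.3) completes the proof. ∎

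### 4.2. Infinite $p$-variation of Lévy processes

For case (iv) we need the small-time law of a single coordinate.

**Lemma 4.3.** *As $h\downarrow0$, $h^{-1/2}\xi_j(\mathbf X_h)$ converges in law to a centred Gaussian of variance $A^{j,j}$.*

*Proof.* Put $g=e^{\mathrm i\lambda\xi_j}$, $\eta=\xi_j(xy)-\xi_j(x)$ and $a=\sum_{k,l}A^{k,l}(u_k\xi_j)(u_l\xi_j)$. The chain rule gives
$$\frac{Lg(x)}{g(x)}=\mathrm i\lambda L\xi_j(x)-\frac{\lambda^2}2a(x)+\int\big(e^{\mathrm i\lambda\eta}-1-\mathrm i\lambda\eta\big)\,\Pi(dy).$$
By (2.1), the integrand has modulus at most $C\lambda^2\min\{1,|y|^2,|\lambda|^{-1}\}$. Dominated convergence then gives $Lg=-\frac12\lambda^2(a+o(1))g$ as $|\lambda|\to\infty$, uniformly on $G$.

Fix $z\ne0$, take $\lambda=zh^{-1/2}$, and put $\varphi_h(t)=\mathbb E[g(\mathbf X_{th})]$. The function $a$ is bounded and continuous with $a(1_G)=A^{j,j}$, and $\mathbf X_s\to1_G$ as $s\downarrow0$. So (2.2) yields
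$$\varphi_h'(t)=-\tfrac12z^2A^{j,j}\varphi_h(t)+o(1)$$
as $h\downarrow0$, uniformly in $t\in[0,1]$. Since $\varphi_h(0)=1$, we get $\varphi_h(1)\to e^{-z^2A^{j,j}/2}$. ∎

*Proof of Theorem 4.1(2).* Suppose that $\|\mathbf X\|_{p\text{-var}}<\infty$ with positive probability. We rule out each of the three cases.

Put $\rho(y)=1-e^{-\|y\|^p}$. Considering the partition into $n$ equal intervals,
$$0<\mathbb E\big[e^{-\|\mathbf X\|_{p\text{-var}}^p}\big]\le\big(1-\mathbb E[\rho(\mathbf X_{1/n})]\big)^n\le e^{-n\mathbb E[\rho(\mathbf X_{1/n})]}.$$
Thus $c:=\sup_nn\mathbb E[\rho(\mathbf X_{1/n})]$ is finite. By (2.2),
$$g\in\mathcal C,\quad|g|\le\varepsilon\rho\quad\Longrightarrow\quad|Lg(1_G)|=\lim_nn\big|\mathbb E[g(\mathbf X_{1/n})]\big|\le c\varepsilon. \tag{4.1}$$

*Case* (vi). If $g\in C_c^\infty(G\setminus\{1_G\})$, then $Lg(1_G)=\int g\,d\Pi$. Let such functions, with $0\le g\le\rho$, converge pointwise to $\rho$. Then (4.1) and Fatou's lemma give $\int\rho\,d\Pi\le c$. Since $|\xi_i|^{p/d_i}\le C\rho$, we have $p/d_i\notin\Gamma_i$ for every $i$.

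*Case* (v). Suppose that $p<d_k$ and $1\notin\Gamma_k$. For $r\le1$, put $g_r=(1-f_r)\xi_k$. This function vanishes outside the ball of radius $r$, so $|g_r|\le Cr^{d_k-p}\rho$. By (4.1), $Lg_r(1_G)\to0$ as $r\downarrow0$.

Near $1_G$, $g_r(y)=y^k$ is linear along one-parameter subgroups. So $(u_iu_j+u_ju_i)g_r(1_G)=0$ for all $i,j$, and dominated convergence gives
$$Lg_r(1_G)=B^k-\int f_r\xi_k\,d\Pi\longrightarrow B^k-\int\xi_k\,d\Pi.$$
The limit must be zero, so $k\notin K$.

*Case* (iv). Let $\omega(t)$ be the $p$-th power of the $p$-variation of $\mathbf X$ on $[0,t]$, and for $t\in[0,1)$ put
$$\Lambda_t=\limsup_{n\to\infty}n\|\mathbf X_{t,t+1/n}\|^p.$$
We have $\|\mathbf X_{t,t+h}\|^p\le\omega(t+h)-\omega(t)$. On the event $\{\omega(1)<\infty\}$, the monotone function $\omega$ is differentiable almost everywhere, so $\Lambda_t<\infty$ for almost every $t$. By Fubini's theorem and stationarity, $\mathbb P[\Lambda_0<\infty]>0$.

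By Blumenthal's zero-one law, $\Lambda_0$ is almost surely a finite constant. For $b>\Lambda_0$ we therefore have $\mathbb P[\|\mathbf X_{1/n}\|^p\le b/n]\to1$. If $p\le2d_j$ and $n\ge b$, then on this event
$$|\xi_j(\mathbf X_{1/n})|\le C(b/n)^{d_j/p}\le C(b/n)^{1/2}.$$
The Gaussian limit in Lemma 4.3 thus has bounded support. Hence $A^{j,j}=0$, that is, $j\notin J$. ∎

### 4.3. Convergence in $p$-variation

Let $p\ge1$ and let $W\subseteq G$ be closed. Let $\phi:W\to C([0,1],G)$ be continuous, with $\phi(y)_0=1_G$ and $\phi(y)_1=y$. Assume that for each $R$ there is $C_R$ with
$$\|\phi(y)\|_{p\text{-var}}\le C_R\|y\|\qquad\text{whenever }\|y\|\le R.$$
These are the $p$-approximating, endpoint continuous path functions of [5]. Adjoining the constant path if necessary, we assume that $1_G\in W$.

Let $\mathbf x\in D$ have finite $p$-variation, with all jumps $\Delta\mathbf x_t=\mathbf x_{t-}^{-1}\mathbf x_t$ in $W$ (where $\mathbf x_{0-}=1_G$). Following Williams [19], we insert an interval of length $\ell_t=\|\Delta\mathbf x_t\|^p$ at each jump. Explicitly, for $t,u\in[0,1]$, set
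$$\tau(t,u)=\frac{t+\sum_{s<t}\ell_s+u\ell_t}{1+\sum_s\ell_s},\qquad\mathbf x^\phi_{\tau(t,u)}=\mathbf x_{t-}\,\phi(\Delta\mathbf x_t)_u.$$
The map $\tau$ is onto $[0,1]$ and non-decreasing in the lexicographic order, and $\mathbf x^\phi$ is a continuous path. In [5], the inserted lengths are instead assigned by ranking the jumps. This changes only the parametrisation, which does not affect flows or signatures.

For paths started at $1_G$, put
$$d_{p'\text{-var}}(\mathbf x,\mathbf y)=\sup\Big(\sum_ld(\mathbf x_{t_{l-1},t_l},\mathbf y_{t_{l-1},t_l})^{p'}\Big)^{1/p'}.$$

**Theorem 4.4.** *Suppose that $\mathbf X^n$ converges in law in $D$ to a Lévy process $\mathbf X$, that* (C) *holds, and that $X_{n1}\in W$ almost surely. Let $p>1\vee\kappa$. Then $\mathbf X^\phi$ is almost surely well defined and of finite $p$-variation. For every $p'>p$, $(\mathbf X^n)^\phi$ converges in law to $\mathbf X^\phi$ in the metric $d_{p'\text{-var}}$.*

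*Proof.* Condition (A) follows from convergence in $D$. By Feinsilver's theorem [6], this convergence also implies $n\mathbb E[\xi_i(X_{n1})]\to B^i$, which gives (B).

Fix $q\in(1\vee\kappa,p)$ and $\varepsilon>0$, and let $F_R$ be as in Lemma A.1. Theorem 3.1 provides $R$ with $\mathbb P[\mathbf X^n\in F_R]\ge1-\varepsilon$ for all $n$. As $F_R$ is closed, also $\mathbb P[\mathbf X\in F_R]\ge1-\varepsilon$. This proves the first claim.

If $E$ is closed for $d_{p'\text{-var}}$, then $\{\mathbf x\in F_R:\mathbf x^\phi\in E\}$ is closed in $D$ by Lemma A.1. Hence
$$\limsup_n\mathbb P[(\mathbf X^n)^\phi\in E]\le\mathbb P[\mathbf X^\phi\in E]+\varepsilon,$$
and the portmanteau theorem gives the second claim. ∎

## Appendix A. Path functions

**Lemma A.1.** *Let $1\le q<p<p'$. Let $F_R$ be the set of $\mathbf x\in D$ with jumps in $W$ and $\|\mathbf x\|_{q\text{-var}}\le R$. Then $F_R$ is closed. On $F_R$, the quantity $\|\mathbf x^\phi\|_{p\text{-var}}$ is bounded, and $\mathbf x\mapsto\mathbf x^\phi$ is continuous for $d_{p'\text{-var}}$.*

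*Proof.* Consider the increment of $\mathbf x^\phi$ from $\tau(t,u)$ to $\tau(t',u')$. If $t=t'$, it equals $\phi(\Delta\mathbf x_t)_{u,u'}$. If $t<t'$, it equals
$$\phi(\Delta\mathbf x_t)_{u,1}\cdot\mathbf x_t^{-1}\mathbf x_{t'-}\cdot\phi(\Delta\mathbf x_{t'})_{0,u'}.$$
Along a partition these pieces do not overlap. So on $F_R$,
$$\|\mathbf x^\phi\|_{p\text{-var}}^p\le3^{p-1}\Big(\|\mathbf x\|_{p\text{-var}}^p+\sum_t\|\phi(\Delta\mathbf x_t)\|_{p\text{-var}}^p\Big)\le3^{p-1}(1+C_R^p)R^p.$$

Let $\mathbf x^n\in F_R$ converge to $\mathbf x$ in $D$. Choose time changes $\sigma_n$ such that $\sigma_n\to\mathrm{id}$ and $\mathbf x^n\circ\sigma_n\to\mathbf x$ uniformly. The group operations and $\phi$ are uniformly continuous on compact sets. In particular, $\Delta\mathbf x^n_{\sigma_n(t)}\to\Delta\mathbf x_t$ uniformly in $t$. As $W$ is closed and $q$-variation is lower semi-continuous, $\mathbf x\in F_R$.

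The families of jump sizes converge uniformly and are bounded in $\ell^q$, so they converge in $\ell^p$. Writing $\tau_n$ for the clock of $\mathbf x^n$, we obtain, uniformly in $(t,u)$,
$$\tau_n(\sigma_n(t),u)\to\tau(t,u),\qquad(\mathbf x^n)^\phi_{\tau_n(\sigma_n(t),u)}\to\mathbf x^\phi_{\tau(t,u)}.$$
Since $\tau_n$ is onto and $\mathbf x^\phi$ is uniformly continuous, $(\mathbf x^n)^\phi\to\mathbf x^\phi$ uniformly. Thus $\varepsilon_n:=\sup_{s,t}d((\mathbf x^n)^\phi_{s,t},\mathbf x^\phi_{s,t})\to0$, and
$$d_{p'\text{-var}}\big((\mathbf x^n)^\phi,\mathbf x^\phi\big)^{p'}\le\varepsilon_n^{p'-p}\big(\|(\mathbf x^n)^\phi\|_{p\text{-var}}+\|\mathbf x^\phi\|_{p\text{-var}}\big)^p\to0.\qquad∎$$
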